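\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{G\arabic{property}}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title[A short proof of universality for majority bootstrap percolation]{A short proof of universality for majority bootstrap percolation on high-dimensional geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
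\subjclass[2020]{60K35, 60C05}

\begin{document}

\begin{abstract}
In majority bootstrap percolation a vertex is infected, permanently, as soon as half of its neighbours are. Collares, Erde, Geisler and Kang located the critical window of this process for a class of graphs defined by six structural properties. For the $d$-regular members of the class their theorem gives the critical probability $\frac12-(\frac12+o(1))\sqrt{(\log d)/d}$. We give a short, self-contained proof of the whole theorem. Both bounds follow from one lemma on locally determined random sets of small density, and the only concentration inequality used is the Chernoff bound for read-$k$ families. The proof does not need three of the six properties, and it allows the logarithm of the number of vertices to be any polynomial in the minimum degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

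Bootstrap percolation goes back to work of Chalupa, Leath and Reich \cite{CLR} in statistical physics. Its majority version on a finite graph $G$ starts from a set $A_0\subseteq V(G)$ of \emph{infected} vertices and proceeds in rounds, according to the rule
\[
A_{i+1}:=A_i\cup\bigl\{v\in V(G) : |N(v)\cap A_i|\ge d(v)/2\bigr\}.
\]
The set $A_0$ \emph{percolates} if $A_i=V(G)$ for some $i$. We always place the vertices in $A_0$ independently, each with probability $p$, and we denote the probability of percolation by $\Phi(p,G)$. The basic problem is to find the range of $p$, called the \emph{critical window}, in which $\Phi(p,G)$ rises from near $0$ to near $1$.

For the hypercube $Q_n$, Balogh, Bollob\'as and Morris \cite{BBM} proved that this happens at
\[
p=\frac12-\frac12\sqrt{\frac{\log n}{n}}+O\left(\frac{\log\log n}{\sqrt{n\log n}}\right).
\]
Collares, Erde, Geisler and Kang \cite{CEGK} found that the first two terms are shared by many other graphs. They introduced classes $\mathcal H(K)$, for $K\in\mathbb N$, which cover Cartesian products of connected graphs of bounded order, middle layer graphs, odd graphs and folded hypercubes. Membership requires six properties: local almost regularity, bounded backwards expansion, a typical local structure, a recursive projection property, a separation property, and exponential order. Writing $\delta$ and $\Delta$ for the minimum and maximum degree, and
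\[
\sigma(d):=\sqrt{\frac{\log d}{d}},
\]
we can state their result as follows.

\begin{theorem}[{\cite[Theorem 1.4]{CEGK}}]\label{t:CEGK}
Fix $K\in\mathbb N$ and $\eps>0$. Suppose that $G_n\in\mathcal H(K)$ for all $n$, that $\delta(G_n)\to\infty$, and that $p=p(n)\in[0,1]$. Then
\begin{equation}\label{e:main}
\lim_{n\to\infty}\Phi(p,G_n)=
\begin{cases}
0&\text{if } p<\frac12-\bigl(\frac12+\eps\bigr)\,\sigma(\delta(G_n)),\\[1ex]
1&\text{if } p>\frac12-\bigl(\frac12-\eps\bigr)\,\sigma(\Delta(G_n)).
\end{cases}
\end{equation}
\end{theorem}

The two cases of \eqref{e:main} are called the \emph{$0$-statement} and the \emph{$1$-statement}. Under stronger assumptions on the local structure, the same authors \cite{CEGK2} later narrowed the window and admitted graphs with up to $\exp(\delta^{3/2-o(1)})$ vertices. More recently, Zhu \cite{Zhu} has treated infection thresholds $n^{a+o(1)}$ with $0<a<1$ on $Q_n$. Koval and Peres \cite{KP} have determined the critical probability, including a first correction term, on high-dimensional tori and boxes whose side length may be a tower function of the dimension.

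\subsection{Main Results}

Our purpose is to give a short proof of Theorem~\ref{t:CEGK}. It makes no use of the typical local structure, projection or separation properties, and so it applies to a larger class $\mathcal G(K)\supseteq\mathcal H(K)$. This class, defined in Section~\ref{s:structure}, asks only for local almost regularity, bounded backwards expansion, and at most $\exp(K\delta^K)$ vertices.

\begin{theorem}\label{t:main}
Fix $K\in\mathbb N$ and $\eps>0$. Suppose that $G_n\in\mathcal G(K)$ for all $n$, that $\delta(G_n)\to\infty$, and that $p=p(n)\in[0,1]$. Then \eqref{e:main} holds.
\end{theorem}

Theorem~\ref{t:CEGK} is a special case. Beyond Markov's and H\"older's inequalities and the central limit theorem, everything that we use is proved below.

\subsection{Proof Techniques}

The proof in \cite{CEGK} follows the plan of \cite{BBM}. For the $1$-statement, a conditional second moment argument shows that a vertex is infected after two rounds with probability at least $\frac34+o(1)$. Two different amplification arguments, which rely on projections and on separating partitions, then improve this bound. For the $0$-statement, one takes a union bound over witnesses for late infections in an auxiliary process. The number of witnesses and the probability of each must both be estimated with the right constant in the exponent, and this is done using the typical local structure.

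Here the two statements are proved in the same way. Suppose for this sketch that $G$ is $d$-regular and that $p=\frac12-c\sigma(d)$. A vertex has at least $d/2-O(\sqrt d)$ neighbours in $A_0$ with probability $d^{-2c^2+o(1)}$. So a vertex $x$ expects $d^{1-2c^2+o(1)}$ neighbours of this kind, which is far more than $\sqrt d$ if $c<\frac12$ and far fewer if $c>\frac12$. Each vertex other than $x$ affects this property for only boundedly many neighbours of $x$. Such counts satisfy a Chernoff bound with a constant factor lost in the exponent, and the loss is harmless, since the value $c=\frac12$ enters only through the expectation. On either side of $\frac12$, the vertices whose neighbourhoods misbehave therefore form a set $U$ of superpolynomially small density.

It remains to dispose of $U$. Let $\Gamma(U)$ be the set of vertices with at least $\sqrt d$ neighbours in $U$. The same Chernoff bound shows that boundedly many applications of $\Gamma$ are very likely to leave the empty set (Lemma~\ref{l:die}). For $c<\frac12$ this means that the uninfected vertices disappear, and for $c>\frac12$ it means that the infection stops.

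Several of these ingredients come from earlier work. The Chernoff bound is that of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, and it follows from an inequality of Finner \cite{Finner}. Leaving slack in the infection threshold, and following a bad vertex outwards through successive spheres, are ideas from \cite{BBM} that are also used in \cite{CEGK}. For the thresholds studied in \cite{Zhu}, a polynomial second moment bound after two rounds already reduces the two amplifications to one. The closest argument to ours is that of Koval and Peres \cite[Section 2.1]{KP}, who combine the read-$k$ bound with bounded backwards expansion on tori. The set that traps the infection in Section~\ref{s:zero} is their construction with vertex-dependent thresholds, and Lemma~\ref{l:zero} corresponds to the first step of their recursion. They continue this recursion level by level, with tests that are pruned to look only away from a root. Lemma~\ref{l:die} replaces it by a single step that needs no information on how $U$ arose, which is why one lemma can serve for both statements.

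Sections~\ref{s:prelim} and~\ref{s:structure} contain the probabilistic tools and the definition of $\mathcal G(K)$. The $1$-statement and the $0$-statement are proved in Sections~\ref{s:one} and~\ref{s:zero}, and the lemma common to them in Section~\ref{s:die}. Section~\ref{s:discussion} comments on the scope of the argument.

\section{Preliminaries}\label{s:prelim}

Logarithms are natural, and $\sigma(d)$ is decreasing for $d\ge3$. The \emph{state} of a vertex $v$ is the indicator of the event $\{v\in A_0\}$. An event is \emph{increasing} if it is preserved when $A_0$ is enlarged; the probability of such an event is non-decreasing in $p$. We write \emph{whp} for `with probability tending to one'.

\subsection{Probabilistic tools}

Let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued random variables and let $k\in\mathbb N$. Functions $f_1,\dots,f_m$ of these variables form a \emph{read-$k$ family} if there are index sets $J_1,\dots,J_m$ such that $f_i$ is determined by $(\xi_j)_{j\in J_i}$ and no index lies in more than $k$ of the sets. A family of events is read-$k$ if the family of their indicators is. We use the following form of the bound from \cite{GLSS}.

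\begin{lemma}\label{l:read}
Let $X$ count the events that occur in a read-$k$ family, and suppose that $\EE[X]\le\mu$ and $0<\mu\le t$. Then
\[
\PP[X\ge t]\le\exp\left(-\frac{(t-\mu)^2}{2kt}\right).
\]
\end{lemma}

\begin{proof}
We first prove Finner's inequality \cite{Finner}, in the form that every read-$k$ family of non-negative functions satisfies
\begin{equation}\label{e:finner}
\EE\Bigl[\prod_i f_i\Bigr]\le\prod_i\EE\bigl[f_i^k\bigr]^{1/k}.
\end{equation}
We use induction on $N$, the case $N=0$ being trivial. Let $\EE_N$ denote expectation over $\xi_N$ alone, and put $g_i:=\EE_N[f_i^k]^{1/k}$. If $N\notin J_i$, then $g_i=f_i$. There are at most $k$ other factors, so H\"older's inequality gives $\EE_N[\prod_i f_i]\le\prod_i g_i$. The $g_i$ form a read-$k$ family of functions of $\xi_1,\dots,\xi_{N-1}$ with $\EE[g_i^k]=\EE[f_i^k]$, and \eqref{e:finner} follows.

Now let $I_1,\dots,I_m$ be the indicators of the events, and take $f_i=(t/\mu)^{I_i/k}$. By \eqref{e:finner},
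\[
\EE\bigl[(t/\mu)^{X/k}\bigr]\le\prod_i\bigl(1+(t/\mu-1)\EE[I_i]\bigr)^{1/k}\le e^{(t-\mu)/k}.
\]
With $u:=1-\mu/t\in[0,1)$, Markov's inequality yields
\[
\PP[X\ge t]\le\bigl((1-u)e^u\bigr)^{t/k}\le e^{-u^2t/(2k)}.\qedhere
\]
\end{proof}

We also need a rough estimate for a binomial tail.

\begin{lemma}\label{l:bin}
Fix $c>0$ and let $d\to\infty$. If $p=\frac12-c\sigma(d)$, $m=d+O(1)$ and $s=d/2+O(\sqrt d)$, then
\[
\PP[\Bin(m,p)\ge s]=d^{-2c^2+o(1)}.
\]
\end{lemma}

\begin{proof}
For every integer $j$,
\[
\PP[\Bin(m,p)=j]=\PP\bigl[\Bin(m,\tfrac12)=j\bigr]\cdot\bigl(4p(1-p)\bigr)^{m/2}\cdot\Bigl(\frac{p}{1-p}\Bigr)^{j-m/2}.
\]
The second factor is $(1-4c^2\sigma(d)^2)^{m/2}=d^{-2c^2+o(1)}$. The third decreases with $j$, and for $s\le j\le s+\sqrt d$ it is $\exp(O(\sigma(d)\sqrt d))=d^{o(1)}$. Summing over $j\ge s$ gives the upper bound. Summing over $s\le j\le s+\sqrt d$ gives the lower bound, because $\Bin(m,\frac12)$ lies in this range with probability $\Omega(1)$ by the central limit theorem.
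\end{proof}

\section{Structural properties of the graphs}\label{s:structure}

Let $S(x,r)$ and $B(x,r)$ denote the sets of vertices at distance exactly $r$ and at most $r$ from $x$. For $K\in\mathbb N$, the class $\mathcal G(K)$ consists of the graphs $G$ with the following three properties.

\begin{property}[Local almost regularity]\label{p:reg}
If $x$ and $y$ are at distance $r$, then $|d(x)-d(y)|\le Kr$.
\end{property}

\begin{property}[Bounded backwards expansion]\label{p:back}
If $x$ and $y$ are at distance $r$, then $y$ has at most $Kr$ neighbours in $B(x,r)$.
\end{property}

\begin{property}[Order]\label{p:order}
$|V(G)|\le\exp\bigl(K\delta(G)^K\bigr)$.
\end{property}

The first two are Properties P1 and P2 in the definition of $\mathcal H(K)$ in \cite[Section 3]{CEGK}. The third is weaker than Property P6 there, which reads $|V(G)|\le\exp(K\delta(G))$. Hence $\mathcal H(K)\subseteq\mathcal G(K)$.

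From now on $G=G_n$ is as in Theorem~\ref{t:main}, with vertex set $V$, minimum degree $\delta$ and maximum degree $\Delta$, and $n$ is large. All asymptotic estimates are uniform over the vertices of $G$, and implied constants may depend on $K$ and $\eps$. By \eqref{p:reg}, for each fixed $r$ we have
\begin{equation}\label{e:ball}
d(y)=d(x)+O(1)\ \text{ for all } y\in B(x,r),\qquad\text{and so}\qquad |B(x,r)|=O\bigl(d(x)^r\bigr).
\end{equation}
Property \eqref{p:back} lets us apply Lemma~\ref{l:read} within a neighbourhood.

\begin{lemma}\label{l:nbhd}
Let $x\in V$, and for each $y\in N(x)$ let $\mathcal E_y$ be an event determined by the states in $B(y,1)$. Conditionally on the state of $x$, the events $\mathcal E_y$ form a read-$2K$ family.
\end{lemma}

\begin{proof}
A vertex $z\ne x$ lies in $B(y,1)$ for exactly $|B(z,1)\cap N(x)|$ vertices $y\in N(x)$. By \eqref{p:back}, this number is at most $K+1\le 2K$ if $z\in S(x,1)$, and at most $2K$ if $z\in S(x,2)$. Otherwise it is zero.
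\end{proof}

\section{Proof of the 1-statement of Theorem~\ref{t:main}}\label{s:one}

We begin with the lemma shared by the two statements. For $U\subseteq V$ define
\[
\Gamma(U):=\bigl\{v\in V : |N(v)\cap U|\ge\sqrt{d(v)}\bigr\}.
\]
The map $\Gamma$ preserves inclusions. We write $\Gamma^i$ for its $i$-th iterate, so that $\Gamma^0(U)=U$, and we fix
\[
\ell:=2K+5.
\]

\begin{definition}
A random set $U\subseteq V$ is \emph{rare} if, for every $v\in V$, the event $\{v\in U\}$ is determined by the states in $B(v,2)$ and has probability at most $d(v)^{-\omega(1)}$, uniformly in $v$.
\end{definition}

\begin{lemma}\label{l:die}
If $U$ is rare, then whp $\Gamma^\ell(U)=\emptyset$.
\end{lemma}

This is proved in Section~\ref{s:die}. For the $1$-statement we apply it to the vertices that are still uninfected after two rounds.

\begin{lemma}\label{l:one}
Let $0<\eps<\frac12$ and $c=\frac12-\eps$. If $p>\frac12-c\sigma(\Delta)$, then $V\setminus A_2$ is rare.
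\end{lemma}

\begin{proof}
Fix $x\in V$ and put $d:=d(x)$. The event $\{x\in A_2\}$ is increasing and is determined by the states in $B(x,2)$. Since $\sigma(\Delta)\le\sigma(d)$, it suffices to bound $\PP[x\notin A_2]$ when $p=\frac12-c\sigma(d)$.

Write $\PP^*$ and $\EE^*$ for probability and expectation conditioned on $x\notin A_0$. By \eqref{e:ball} and Lemma~\ref{l:bin}, every $y\in N(x)$ satisfies
\begin{align*}
\PP^*[y\notin A_1]&=(1-p)\Bigl(1-\PP\bigl[\Bin(d(y)-1,p)\ge d(y)/2\bigr]\Bigr)\\
&=\Bigl(\frac12+d^{-1/2+o(1)}\Bigr)\Bigl(1-d^{-2c^2+o(1)}\Bigr)\le\frac12-d^{-1/2+\eps},
\end{align*}
where the last step uses $2c^2=\frac12-2\eps(1-\eps)<\frac12-\eps$. Thus $X:=|N(x)\setminus A_1|$ has $\EE^*[X]\le d/2-d^{1/2+\eps}$. If $x\notin A_2$, then $x\notin A_0$ and $X\ge d/2$. By Lemmas~\ref{l:nbhd} and~\ref{l:read},
\[
\PP[x\notin A_2]\le\PP^*[X\ge d/2]\le\exp\left(-\frac{d^{2\eps}}{2K}\right)=d^{-\omega(1)}.\qedhere
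\]
\end{proof}

\begin{proof}[Proof of the $1$-statement]
Decreasing $\eps$ only strengthens the statement, so assume that $\eps<\frac12$. A vertex $v\notin A_{i+1}$ has more than $d(v)/2\ge\sqrt{d(v)}$ neighbours outside $A_i$. Hence $V\setminus A_{i+1}\subseteq\Gamma(V\setminus A_i)$ for all $i$, and so
\[
V\setminus A_{\ell+2}\subseteq\Gamma^\ell(V\setminus A_2).
\]
By Lemmas~\ref{l:one} and~\ref{l:die}, the right-hand side is whp empty.
\end{proof}

\section{Proof of the 0-statement of Theorem~\ref{t:main}}\label{s:zero}

Consider the vertices that initially reach, or nearly reach, their infection threshold:
\[
L:=\Bigl\{v\in V : |N(v)\cap A_0|\ge\frac{d(v)}2-(\ell+1)\sqrt{d(v)}\Bigr\}.
\]

\begin{lemma}\label{l:zero}
Let $c=\frac12+\eps$. If $p<\frac12-c\sigma(\delta)$, then $\PP[x\in L]=o(1)$ for every $x\in V$, and $\Gamma(L)$ is rare.
\end{lemma}

\begin{proof}
Fix $x\in V$ and put $d:=d(x)$. The events $\{x\in L\}$ and $\{x\in\Gamma(L)\}$ are increasing and are determined by the states in $B(x,2)$. Since $\sigma(\delta)\ge\sigma(d)$, it suffices to bound their probabilities when $p=\frac12-c\sigma(d)$. Lemma~\ref{l:bin} then gives $\PP[x\in L]=o(1)$.

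Write $\PP^*$ and $\EE^*$ for probability and expectation conditioned on either one of the two states of $x$. By \eqref{e:ball} and Lemma~\ref{l:bin}, we have $\PP^*[y\in L]=d^{-2c^2+o(1)}$ for every $y\in N(x)$. As $2c^2>\frac12$, the count $X:=|N(x)\cap L|$ has $\EE^*[X]\le\sqrt d/2$. By Lemmas~\ref{l:nbhd} and~\ref{l:read},
\[
\PP^*[x\in\Gamma(L)]=\PP^*\bigl[X\ge\sqrt d\bigr]\le\exp\left(-\frac{\sqrt d}{16K}\right)=d^{-\omega(1)}.
\]
This holds for both states of $x$, and hence also without the conditioning.
\end{proof}

\begin{proof}[Proof of the $0$-statement]
Let $R:=L\cup\Gamma(L)\cup\dots\cup\Gamma^\ell(L)$. We claim that whp
\begin{equation}\label{e:good}
\Gamma^{\ell+1}(L)=\emptyset\qquad\text{and}\qquad R\ne V.
\end{equation}
The first assertion follows from Lemmas~\ref{l:zero} and~\ref{l:die}. For the second, fix any vertex $x$. If $x\in R\setminus L$, then $B(x,\ell)$ meets $\Gamma(L)$. So Lemma~\ref{l:zero} and \eqref{e:ball} give
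\[
\PP[x\in R]\le\PP[x\in L]+|B(x,\ell)|\cdot d(x)^{-\omega(1)}=o(1).
\]

Assume that \eqref{e:good} holds, and let $v\notin R$. For each $0\le i\le\ell$ we have $v\notin\Gamma^{i+1}(L)$, so $v$ has fewer than $\sqrt{d(v)}$ neighbours in $\Gamma^i(L)$. Since also $v\notin L$,
\begin{equation}\label{e:closed}
|N(v)\cap(A_0\cup R)|<\Bigl(\frac{d(v)}2-(\ell+1)\sqrt{d(v)}\Bigr)+(\ell+1)\sqrt{d(v)}=\frac{d(v)}2.
\end{equation}
By induction, it follows that $A_i\subseteq A_0\cup R$ for all $i$. Moreover, there is a vertex $v\notin R$, and by \eqref{e:closed} it has a neighbour outside $A_0\cup R$. This neighbour is never infected.
\end{proof}

\section{Rare sets die out}\label{s:die}

A vertex of $\Gamma^\ell(U)$ forces many vertices of $U$ onto the sphere of radius $\ell$ around it, and Lemma~\ref{l:read} shows that this is very unlikely.

\begin{proof}[Proof of Lemma~\ref{l:die}]
Fix $x\in V$, put $d:=d(x)$, and let $T_i:=S(x,i)\cap\Gamma^{\ell-i}(U)$ for $0\le i\le\ell$. For $i<\ell$, each $y\in T_i$ has at least $\sqrt{d(y)}$ neighbours in $\Gamma^{\ell-i-1}(U)$. By \eqref{p:back}, all but at most $K\ell$ of them lie in $S(x,i+1)$. So, by \eqref{e:ball}, $y$ has at least $\sqrt d/2$ neighbours in $T_{i+1}$. In the other direction, \eqref{p:back} shows that a vertex of $T_{i+1}$ has at most $K\ell$ neighbours in $T_i$. Counting the edges between the two sets gives $|T_{i+1}|\ge|T_i|\sqrt d/(2K\ell)$. If $x\in\Gamma^\ell(U)$, then $|T_0|=1$, and therefore
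\[
|T_\ell|\ge t:=\left(\frac{\sqrt d}{2K\ell}\right)^{\ell}.
\]

Now $|T_\ell|$ counts the events $\{y\in U\}$, with $y\in S(x,\ell)$, that occur. Since $U$ is rare, \eqref{e:ball} gives $\EE[|T_\ell|]\le O(d^\ell)\cdot d^{-\omega(1)}\le1$. These events involve only the states of vertices $z\in B(x,\ell+2)$, and each such state is involved in at most $|B(z,2)|=O(d^2)$ of them. Hence Lemma~\ref{l:read} applies with $\mu=1$ and $k=O(d^2)$, and gives
\begin{equation}\label{e:tail}
\PP\bigl[x\in\Gamma^\ell(U)\bigr]\le\PP\bigl[|T_\ell|\ge t\bigr]\le\exp\bigl(-\Omega(d^{\ell/2-2})\bigr).
\end{equation}
We have $d\ge\delta$ and $\ell/2-2=K+\frac12$. By \eqref{p:order} and a union bound over $x$,
\[
\PP\bigl[\Gamma^\ell(U)\ne\emptyset\bigr]\le\exp\bigl(K\delta^K-\Omega(\delta^{K+1/2})\bigr)=o(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}, and so of Theorem~\ref{t:CEGK}.

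\begin{remark}
The value of $\ell$ matters only in the last union bound. If $|V|\le\exp(K\delta)$, as in $\mathcal H(K)$, then \eqref{e:tail} shows that $\ell=7$ is enough. In the $1$-statement of Theorem~\ref{t:CEGK}, all vertices are therefore whp infected within nine rounds, compared with eleven in \cite{CEGK}.
\end{remark}

\section{Discussion}\label{s:discussion}

Collares, Erde, Geisler and Kang \cite[Section 9]{CEGK} asked for conditions under which a $d$-regular graph has critical probability $\frac12-(\frac12+o(1))\sigma(d)$. Property \eqref{p:reg} is automatic for regular graphs, so by Theorem~\ref{t:main} it is enough to have bounded backwards expansion and $\exp(d^{O(1)})$ vertices. For instance, the $n$-dimensional permutahedron is $n$-regular, has $(n+1)!$ vertices and satisfies \eqref{p:back} (see \cite{CEGK2}), so at this precision it needs no separate treatment.

We have made no attempt to estimate the third term. Lemma~\ref{l:bin} discards factors $d^{o(1)}$, and so the proof as written does not give the bounds of order $\log\log d/\sqrt{d\log d}$ obtained in \cite{BBM,CEGK2} and, for the $1$-statement, in the appendix of \cite{CEGK}.

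Finally, some restriction on the order is necessary. The disjoint union of $4^{2^d}$ copies of $Q_d$ satisfies \eqref{p:reg} and \eqref{p:back} with $K=1$. At $p=\frac12$ each copy misses $A_0$ with probability $2^{-2^d}$, independently of the others, so whp some copy does and there is no percolation.

\begin{question}
How fast may $|V(G_n)|$ grow, in terms of $\delta(G_n)$, if \eqref{e:main} is to hold for all sequences of graphs satisfying \eqref{p:reg} and \eqref{p:back}?
\end{question}

\end{document}
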